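\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[The mNV flow preserves tori]{A commutator proof that the modified Novikov--Veselov flow preserves tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns the deformation of surfaces in $\R^3$ that Konopelchenko \cite{Kon} attached to Bogdanov's modified Novikov--Veselov (mNV) equation \cite{Bg}. We give a short proof of the main result of Taimanov's paper \cite{T1}:

\smallskip
\emph{under the mNV flow a torus stays closed, and neither its conformal class nor its Willmore energy changes (Theorems 1 and 2).}
\smallskip

The difficulty is closedness. In \cite{T1} it is obtained from explicit primitives for the time derivatives of the Weierstrass forms, whose long verification is omitted there. In \cite{T3}, which treats the Davey--Stewartson flows and includes the mNV flow, the periods are written as integrals over the torus. Their time derivatives are then reduced to zero by substituting the evolution equations and repeatedly using integration by parts and the Dirac equation. In both papers this calculation comes on top of another one, the verification of the $L,A,B$-triple. A M\"obius invariant construction of the flow, in other variables and based on the structure equations of the light-cone model, is given in \cite{BPP}.

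We show that the calculation of the periods can be dropped. The triple can be written as $L_t+LA+A^\top L=0$, and in this form it is checked in a few lines (Proposition 1). \emph{The commutator of this identity with $\bar z$ is the conservation law for the periods} (Proposition 5). This step handles all periods at once and never looks at the coefficients of $A$, so it also applies to higher equations (see chapter 5).

The other propositions make the note self-contained. Propositions 3 and 4 are known facts on the Weierstrass representation \cite{Kon,T1,T3,T4}, and we follow \cite{T3} in measuring periods by integrals over the torus. Proposition 2 gives the existence of the evolving spinor, which is taken for granted in \cite{T1}. The conservation of the Willmore energy is due to \cite{KT}. The two symmetries of the Dirac operator that we need were used for the spectral curve in \cite{GS}. Expressing a triple through a transposed operator is familiar from the Novikov--Veselov and BKP hierarchies (compare \cite{Nim}), and the commutator with a coordinate is the usual velocity operator of Bloch theory. Our contribution is to combine these into a proof of closedness.

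\section{Modified Novikov--Veselov equation}

\subsection{The Dirac operator and its symmetries}

Fix a lattice $\Gamma\subset\C$ and a homomorphism $\varepsilon:\Gamma\to\{\pm1\}$. Put $z=x+iy$, $\partial=\partial/\partial z$, $\db=\partial/\partial\bar z$. ``Periodic'' means $\Gamma$-periodic, and $\int$ is the integral over $\C/\Gamma$ with respect to $dx\,dy$. A \emph{spinor} is a smooth map $\psi=(\psi_1,\psi_2):\C\to\C^2$ with $\psi(z+\gamma)=\varepsilon(\gamma)\psi(z)$ for $\gamma\in\Gamma$. For a smooth real periodic function $U$ put
$$
L=\begin{pmatrix}\partial&-U\\ U&\db\end{pmatrix}.
$$

For a differential operator $M$ with periodic coefficients, let $M^\top$ be its transpose with respect to the complex \emph{bilinear} form
$$
(\varphi,\chi)=\int(\varphi_1\chi_1+\varphi_2\chi_2).
$$
Since $\partial^\top=-\partial$ and $\db^\top=-\db$, we have $L^\top=-L$.

The second symmetry is $\sigma\psi=(-\bar\psi_2,\bar\psi_1)$. It acts on operators by
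$$
\sigma\begin{pmatrix}a&b\\ c&d\end{pmatrix}\sigma^{-1}
=\begin{pmatrix}\bar d&-\bar c\\ -\bar b&\bar a\end{pmatrix}.
$$
This action commutes with transposition and fixes $L$.

\subsection{The equation and its triple}

For a smooth complex periodic function $V$ put
$$
P=\partial^3+\tfrac32(V\partial+\partial V)=\partial^3+3V\partial+\tfrac32V_z,
\qquad Q=3(UV-U_z\partial).
$$
Here products are compositions of operators, and we write $P(U)$ for $P$ applied to the function $U$. Note that $P^\top=-P$. The mNV equation is
\begin{equation}\label{mnv}
U_t=P(U)+\overline{P(U)},\qquad V_{\bar z}=(U^2)_z .
\end{equation}
By a solution we mean a smooth pair $U,V$, periodic in $z$, with $U$ real and $t$ in an interval $I\ni0$. The associated linear problem is
\begin{equation}\label{lin}
L\psi=0,\qquad \psi_t=A\psi,
\end{equation}
where
$$
A=A^++A^-,\qquad
A^+=\begin{pmatrix}\partial^3&Q\\ 0&P\end{pmatrix},\qquad
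A^-=\sigma A^+\sigma^{-1}=\begin{pmatrix}\bar P&0\\ -\bar Q&\db^3\end{pmatrix}.
$$
These are equations (2.11), (2.12) and (2.17) of \cite{T1}, with a misprinted extra $\db$ removed from the first entry of $A^-$. Both $L$ and $A$ commute with $\sigma$, so $\sigma\psi$ solves \eqref{lin} whenever $\psi$ does.

\begin{proposition}
Every solution of \eqref{mnv} satisfies
\begin{equation}\label{triple}
L_t+LA+A^\top L=0 .
\end{equation}
\end{proposition}

\noindent\emph{Proof.}
Put $S=LA^++(A^+)^\top L=LA^+-(LA^+)^\top$ and $w=(U^2)_z$. From
$$
LA^+=\begin{pmatrix}\partial^4&\partial Q-UP\\ U\partial^3&\db P+UQ\end{pmatrix}
$$
we read off $S_{11}=0$ and
\begin{align*}
S_{22}&=[\db,P]+UQ-(UQ)^\top
=\tfrac32(V_{\bar z}\partial+\partial V_{\bar z})-\tfrac32(w\partial+\partial w)=0,\\
S_{12}&=\partial Q-UP+\partial^3U
=\bigl([\partial^3,U]-3\partial U_z\partial\bigr)+3[\partial,UV]-\tfrac32UV_z\\
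&=U_{zzz}+3(UV)_z-\tfrac32UV_z=P(U).
\end{align*}
As $S^\top=-S$, also $S_{21}=-P(U)$. Hence
$$
LA+A^\top L=S+\sigma S\sigma^{-1}=\begin{pmatrix}0&U_t\\ -U_t&0\end{pmatrix}=-L_t .
$$
This proves Proposition 1.

\subsection{Solvability of the linear problem}

On the kernel of $L$ the operator $A$ agrees with a bounded one, so \eqref{lin} reduces to an ordinary differential equation.

\begin{proposition}
Given a solution of \eqref{mnv} and a spinor $\psi^0\not\equiv0$ with $L|_{t=0}\psi^0=0$, there is a unique smooth family of spinors $\psi(t)$, $t\in I$, that solves \eqref{lin} with $\psi(0)=\psi^0$. No $\psi(t)$ vanishes identically.
\end{proposition}

\noindent\emph{Proof.}
By Fourier series, for a suitable constant $c$ the operator $\operatorname{diag}(\partial+c,\db+c)$ has an inverse $G$ on spinors, and $G$ gains one derivative in the Sobolev spaces $H^s$. So do $K=1-GL$ and $K'=1-LG$, because $G^{-1}-L$ is multiplication by a smooth matrix. Thus $AK^3$ is bounded on every $H^s$ and smooth in $t$. The linear ordinary differential equation
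\begin{equation}\label{ode}
\psi_t=AK^3\psi,\qquad \psi(0)=\psi^0
\end{equation}
therefore has a unique solution on all of $I$, and this solution is smooth and nonzero for each $t$. Put $\eta=L\psi$. By \eqref{triple} and $LK=K'L$,
$$
\eta_t=L_t(1-K^3)\psi-A^\top LK^3\psi
=\bigl(L_t(1+K+K^2)G-A^\top K'^{\,3}\bigr)\eta .
$$
The operator on the right is again bounded, and $\eta(0)=0$, so $\eta\equiv0$. Finally, $L\psi=0$ implies $K\psi=\psi$, so \eqref{ode} and \eqref{lin} have the same solutions with initial value $\psi^0$. This proves Proposition 2.

\section{Weierstrass representation}

\subsection{Surfaces and spinors}

For a spinor $\psi$ put $a=\bar\psi_1$, $b=\psi_2$, $D=|a|^2+|b|^2$. The generalized Weierstrass formulas, (3.3) in \cite{T1}, prescribe a map $X:\C\to\R^3$, up to translation, by
\begin{equation}\label{W}
X_z=\Phi(a,b):=\Bigl(\tfrac i2(a^2+b^2),\ \tfrac12(a^2-b^2),\ -ab\Bigr).
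\end{equation}

\begin{proposition}
1) If $L\psi=0$, then \eqref{W} defines a map $X$ with induced metric $D^2|dz|^2$. Where $D\ne0$, its mean curvature is $H=2U/D$.

2) Every conformal immersion $\C/\Gamma\to\R^3$ arises in this way for some $\varepsilon$, $U$ and $\psi$.
\end{proposition}

\noindent\emph{Proof.}
We have $\Phi\cdot\Phi=0$ and $2|\Phi|^2=D^2$. The derivative of $\Phi$ in the direction $(\bar b,-\bar a)$ is
$$
\nu=\bigl(i(a\bar b-\bar ab),\ a\bar b+\bar ab,\ |a|^2-|b|^2\bigr),
$$
a real vector of length $D$ with $\nu\cdot\Phi=0$. Therefore
\begin{equation}\label{pq}
(a,b)_{\bar z}=p\,(a,b)+q\,(\bar b,-\bar a)
\quad\text{implies}\quad \Phi_{\bar z}=2p\,\Phi+q\,\nu .
\end{equation}

1) The equation $L\psi=0$ is the hypothesis of \eqref{pq} with $p=0$, $q=U$. So $\Phi_{\bar z}=U\nu$ is real, the form $\Phi\,dz+\bar\Phi\,d\bar z$ is closed, and $X$ exists. Its metric is $D^2|dz|^2$ and its unit normal is $\nu/D$. The classical formula $X_{z\bar z}=\frac12D^2H\cdot\nu/D$ gives $H=2U/D$.

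2) The map $\Phi$ is a double covering of the cone of nonzero isotropic vectors in $\C^3$ by $\C^2\setminus\{0\}$, with deck transformation $-1$. Hence $X_z=\Phi(a,b)$ for a nowhere vanishing spinor. The vectors $(a,b)$ and $(\bar b,-\bar a)$ form a basis of $\C^2$, so \eqref{pq} holds with some periodic $p,q$. Since $X_{z\bar z}$ is real and normal, $p=0$ and $U:=q$ is real. This proves Proposition 3.

\subsection{Tori}

Let $L\psi=0$ and $\psi\not\equiv0$. If $X$ is periodic, we call $\Sigma=(X:\C/\Gamma\to\R^3)$ the \emph{torus represented by $\psi$ with potential $U$}.

The formulas allow branch points, namely the zeros of $\psi$. There are only finitely many on $\C/\Gamma$. Indeed, by Carleman's similarity principle \cite[Theorem 2.2]{FHS}, a smooth solution $f:\C\to\C^n$ of $f_{\bar z}=Mf$, with $M$ a smooth field of real-linear maps, is either identically zero or has isolated zeros; take $f=(a,b)$. So by Proposition 3 the conformal class of $\Sigma$ is that of $\C/\Gamma$, and its Willmore energy is
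\begin{equation}\label{will}
W(\Sigma)=\int_\Sigma H^2\,d\mu=4\int U^2 .
\end{equation}

\begin{proposition}
Let $L\psi=0$. The map $X$ is periodic if and only if
\begin{equation}\label{closed}
\int\psi_2^2=\int\bar\psi_1\psi_2=\int\bar\psi_1^2=0 .
\end{equation}
\end{proposition}

\noindent\emph{Proof.}
Since $dX$ is periodic, $X$ is the sum of a periodic map and a linear map $vz+\bar v\bar z$ with $v\in\C^3$. The vector $v$ is the mean value of $X_z$, and by \eqref{W} it vanishes exactly when \eqref{closed} holds. This proves Proposition 4.

\section{Deformation of tori by the mNV equation}

\subsection{Global deformation}

The \emph{mNV deformation} of a surface is obtained by evolving $U$ by \eqref{mnv} and $\psi$ by \eqref{lin}, and inserting $\psi(t)$ into \eqref{W}. The following proposition is the key step.

\begin{proposition}
If spinors $\varphi(t)$ and $\chi(t)$ solve \eqref{lin}, then $\int\varphi_2\chi_2$ does not depend on $t$.
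\end{proposition}

\noindent\emph{Proof.}
The integral equals $(\varphi,E\chi)$, where $E=[L,\bar z]=\operatorname{diag}(0,1)$. Take the commutator of \eqref{triple} with $\bar z$. Since $L_t$ has order zero, we get
$$
EA+A^\top E=-L\,[A,\bar z]-[A^\top,\bar z]\,L .
$$
Although $\bar z$ is not periodic, these commutators have periodic coefficients, because $[f\partial^j\db^k,\bar z]=kf\partial^j\db^{k-1}$. So they act on spinors, and $L^\top=-L$ gives
$$
\frac d{dt}(\varphi,E\chi)=\bigl(\varphi,(EA+A^\top E)\chi\bigr)
=\bigl(L\varphi,[A,\bar z]\chi\bigr)-\bigl(\varphi,[A^\top,\bar z]L\chi\bigr)=0 .
$$
This proves Proposition 5.

\begin{theorem}
Let $\Sigma$ be a torus represented by a spinor $\psi^0$ with potential $U^0$, and let $U,V$ be a periodic solution of \eqref{mnv} on an interval $I\ni0$ with $U|_{t=0}=U^0$. Then the mNV deformation $\Sigma_t$ of $\Sigma$ exists for all $t\in I$. Each $\Sigma_t$ is a torus represented by \eqref{W} with potential $U(\cdot,t)$, it is conformally equivalent to $\Sigma$, and $W(\Sigma_t)=W(\Sigma)$.
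\end{theorem}

\noindent\emph{Proof.}
Take $\psi(t)$ from Proposition 2. Both $\psi$ and $\sigma\psi$ solve \eqref{lin}, and their second components are $\psi_2$ and $\bar\psi_1$. By Proposition 5 the three integrals in \eqref{closed} are constant. They vanish at $t=0$, so every $\Sigma_t$ is a torus, conformally parametrized by the same $\C/\Gamma$. Finally, $P^\top=-P$ gives $\int U\,P(U)=0$, whence by \eqref{will} and \eqref{mnv}
$$
\frac d{dt}W(\Sigma_t)=16\operatorname{Re}\int U\,P(U)=0 .
$$
This proves Theorem 1.

\medskip
If $\Sigma$ is immersed, then $D>0$ at $t=0$, and by compactness $\Sigma_t$ is immersed for small $|t|$. Branch points at later times are excluded neither here nor by the argument of \cite{T1}.

\subsection{Analytic tori}

For an analytic torus the solution of \eqref{mnv} need not be assumed. At this point \cite{T1} appeals to the Cauchy--Kowalewski theorem. Since \eqref{mnv} is nonlocal and of third order, we first remove its linear part and then use the following abstract form of that theorem, due to Nirenberg and Nishida \cite{Nis}.

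\smallskip
\emph{Let $B_r$, $0<r\le r_0$, be Banach spaces with $B_r\subset B_s$ and $\|\cdot\|_s\le\|\cdot\|_r$ for $s<r$. Suppose that, for all $s<r<r_0$, the map $F$ is continuous from $\R\times\{\|u\|_r<1\}$ to $B_s$ and satisfies there, with a fixed constant $C$,
$$
\|F(t,u)-F(t,v)\|_s\le\frac{C\|u-v\|_r}{r-s},\qquad \|F(t,0)\|_s\le\frac C{r_0-s}.
$$
Then for some $\delta>0$ the problem $u_t=F(t,u)$, $u(0)=0$ has a unique solution that, for each $r<r_0$, is a $C^1$ map of the interval $|t|<\delta(r_0-r)$ into the open unit ball of $B_r$.}

\begin{theorem}
Every immersed analytic torus has an mNV deformation for small $|t|$. It consists of immersed analytic tori with the same conformal class and the same Willmore energy.
\end{theorem}

\noindent\emph{Proof.}
By uniformization the torus is an analytic conformal immersion of some $\C/\Gamma$. By Proposition 3 it is represented by a spinor, with analytic potential $U^0=HD/2$.

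For a periodic function $u=\sum u_ke^{i\operatorname{Re}(\bar kz)}$ put $\|u\|_r=\sum|u_k|e^{r|k|}$, and let $B_r$ be the space of real functions of finite norm. Then $U^0\in B_{r_0}$ for some $r_0>0$. These norms are submultiplicative, and $\|u_z\|_s\le\|u\|_r/(r-s)$. Solve the constraint in \eqref{mnv} by $V=\Pi(U^2)$, where $\Pi$ multiplies $u_k$ by $\bar k/k$ for $k\neq0$ and annihilates constants. The operator $\Pi$ increases none of the norms. The equation becomes
$$
U_t=\Lambda U+N(U),\qquad \Lambda=\partial^3+\db^3,\qquad N(U)=\operatorname{Re}(6VU_z+3UV_z).
$$
The map $N$ is cubic with one derivative in each term. So for $\|u\|_r,\|v\|_r\le R$,
$$
\|N(u)-N(v)\|_s\le C_R\|u-v\|_r/(r-s).
$$
The real operator $\Lambda$ has imaginary symbol, so $e^{t\Lambda}$ is a strongly continuous group of isometries of every $B_r$. Hence
$$
F(t,u)=e^{-t\Lambda}N\bigl(e^{t\Lambda}(U^0+u)\bigr)
$$
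satisfies the hypotheses above, and $U=e^{t\Lambda}(U^0+u)$ solves \eqref{mnv} for small $|t|$. This solution is analytic in $x,y$, and the equation shows that it is smooth in $t$.

Now apply Theorem 1 and the remark after it. Each $\psi(t)$ is analytic, since it solves the elliptic system $L\psi=0$ with analytic coefficients. This proves Theorem 2.

\section{Higher equations}

At the end of \cite{T1} it is suggested that the higher mNV flows also take tori to tori. For tori of revolution this was proved in \cite{T2} with the recursion operator. Our argument applies to any equation that has a triple with periodic coefficients, once its operator $A$ is symmetrized.

\begin{proposition}
Let $U(t)$, $t\in I$, be a smooth family of real periodic potentials such that $L_t+[L,A]-BL=0$ for some smooth families of differential operators $A,B$ of order at most $m$ with periodic coefficients. Put
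$$
A'=\tfrac12(A-A^\top-B^\top),\qquad \tilde A=\tfrac12(A'+\sigma A'\sigma^{-1}).
$$
Then the system $L\psi=0$, $\psi_t=\tilde A\psi$ deforms every torus with potential $U(0)$ into conformally equivalent tori with potentials $U(t)$.
\end{proposition}

\noindent\emph{Proof.}
Subtracting from the triple its transpose and dividing by two gives \eqref{triple} for $A'$. Conjugation by $\sigma$ preserves \eqref{triple}. So $\tilde A$ satisfies \eqref{triple} and commutes with $\sigma$. Only these two properties were used in Proposition 2 (where $K^3$ is now replaced by $K^m$), in Proposition 5, and in the proof of closedness in Theorem 1. This proves Proposition 6.

\end{document}
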